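\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Open}{\textsc{Open}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Maintaining PageRank Against an Adaptive Adversary\\ in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of maintaining the PageRank vector of a graph under edge insertions and deletions. In undirected graphs, a multiplicative approximation of every entry can be maintained in polylogarithmic time per update, provided that the updates are fixed in advance. Published rankings, however, influence which edges appear next. For updates chosen in response to the output, the known guarantee is one-sided: each estimate is at most a logarithmic factor above the largest PageRank that the vertex has ever had.

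We give an algorithm that explicitly maintains a $(1\pm\alpha)$-approximation of every PageRank in a fully dynamic undirected graph against an adaptive adversary. For constant jump probability, its worst-case update time is $\alpha^{-2}\,\mathrm{polylog}\,n$. The same algorithm extends the known $L_1$-approximation for incremental and decremental directed graphs to adaptive adversaries. Our main tool is a robust counter that sees only a sample of its input, and whose output changes hardly more than its input does. The second property allows many such counters to be composed.
\end{abstract}

\section{Introduction}

PageRank \cite{BP98} is among the most widely used measures of importance in a network. It is the stationary distribution $\pi$ of a walk that jumps to a uniformly random vertex with probability $\eps$, and otherwise follows a random outgoing edge. The networks to which it is applied change constantly, so one would like to keep an estimate of $\pi$ up to date at a small cost per change.

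The standard method, due to Bahmani, Chowdhury and Goel \cite{BCG10}, stores a few random walks from each vertex, repairs them after each update, and counts their visits. Its original analysis assumed that edges arrive in random order. Jayaram, \L\k{a}cki, Mitrovi\'c, Onak and Sankowski \cite{JLMOS24} determined what is possible for arbitrary orders. In directed graphs, explicitly maintaining a constant-factor approximation of all entries takes $n^{1-o(1)}$ amortized time. In undirected graphs, the method gives a $(1\pm\alpha)$-approximation in polylogarithmic time per update. It also gives an efficient $L_1$-approximation in directed graphs that only gain edges or only lose them.

Both upper bounds assume an \emph{oblivious} adversary, which chooses all updates before seeing any output. This assumption is hard to justify for PageRank. Users link to the vertices that a ranking recommends, and a user who wants a better rank can try an edge, observe its effect, and decide whether to keep it.

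\paragraph{The Adaptive Setting.}
The adversary chooses an initial graph with $n$ vertices and $m$ edges, which the algorithm preprocesses. The following is then repeated polynomially many times.
\begin{enumerate}
\item The adversary reads the whole current estimate $\tpi$.
\item It inserts or deletes an edge, using everything it has seen and unlimited computation.
\item The algorithm updates $\tpi$, which it stores explicitly.
\end{enumerate}
The algorithm's random bits are private. It works against an \emph{adaptive adversary} if, for every strategy, its accuracy and time bounds hold at all steps with high probability.

\paragraph{PageRank in the adaptive setting.}
Stored walks are exposed to a simple kind of manipulation. An adversary can reinsert an edge until a walk is routed through it, and then move on to another edge. Haeupler and Paramonov \cite{HP26} recently studied such attacks and designed resampling rules that limit their effect. For PageRank, their guarantee after $T$ steps is
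\[
\tpi^{(T)}_v\le O(\log T)\cdot\max_{t\le T}\pi^{(t)}_v .
\]
This holds in directed graphs, and even when the adversary sees the walks. However, it bounds the estimate only from above, and only in terms of past values. To our knowledge, no algorithm with polylogarithmic update time was known to maintain even a constant-factor approximation against an adaptive adversary. We therefore ask:
\begin{center}
\emph{Can PageRank be maintained accurately in polylogarithmic time\\ when the updates depend on the published estimates?}
\end{center}
We show that it can in undirected graphs, which is the setting where this is known for oblivious adversaries.

\subsection{Our Results}

We extend both upper bounds of \cite{JLMOS24} to adaptive adversaries. Table~\ref{tab:results} compares the bounds. Throughout, $\tO$ hides factors polylogarithmic in $n$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
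\hline
\textbf{Graphs} & \textbf{Error} & \textbf{Oblivious \cite{JLMOS24}} & \textbf{Adaptive (this work)}\\
\hline\hline
Undirected, & $1\pm\alpha$ in & $O(\alpha^{-2}\log^5 n)$ & $\tO(\alpha^{-2})$\\
fully dynamic & every entry & per update & per update, worst case\\
\hline
Directed, incremental & $\alpha$ in $L_1$ & $O(m)+n(1/\alpha)^{O(\log\log n)}$ & $\tO(m/\alpha^2)+n(1/\alpha)^{O(\log\log n)}$\\
or decremental & & in total & in total\\
\hline
\end{tabular}
\caption{Time needed to maintain PageRank explicitly, for constant $\eps$ and $\alpha\le 1/2$. In the second row, $m$ counts all edges that are ever present.}
\label{tab:results}
\end{table}

\paragraph{Undirected graphs.}
Our main result is the following.

\begin{theorem}[Undirected PageRank; see Theorem~\ref{thm:undirected}]
A vector $\tpi$ with $\tpi_v\in(1\pm\alpha)\pi_v$ for every vertex $v$ can be maintained in a fully dynamic undirected graph, against an adaptive adversary, in $\tO(\alpha^{-2}\eps^{-5})$ worst-case time per update.
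\end{theorem}

The oblivious bound is $O(\alpha^{-2}\eps^{-2}\log^5 n)$. We thus keep its dependence on $\alpha$, and lose a factor polynomial in $\log n$ and $1/\eps$.

\paragraph{Directed graphs.}
The same algorithm runs on any directed graph. The cost of an update is then governed by the amount of PageRank that flows through the updated edge (Theorem~\ref{thm:general}). Summing these costs gives our second result.

\begin{theorem}[Directed PageRank; see Theorem~\ref{thm:directed}]
Fix $\eps$ and let $\alpha\le1/2$. A vector $\tpi$ with $\|\tpi-\pi\|_1\le\alpha$ can be maintained in an incremental or decremental directed graph, against an adaptive adversary, in total time $\tO(m/\alpha^2)+n(1/\alpha)^{O(\log\log n)}$.
\end{theorem}

A term of the second kind is necessary. For $\eps\in(0.01,0.99)$ and $1/\alpha=n^{o(1/\log\log n)}$, explicit maintenance requires total time $n(1/\alpha)^{\Omega(\log\log n)}$ \cite{JLMOS24}.

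\paragraph{Techniques.}
We store no walks. We instead maintain the first $L$ iterates of the power method, each in its own layer. In a layer, every vertex must estimate the total flow on its incoming edges. A vertex of large degree cannot afford to tell all its neighbors when its value changes, so we cut the flow into tiny items and handle only a random sample of them. This leaves two difficulties.

The first is that estimates reveal information about the sample. The flow into a vertex may rise and fall polynomially many times, and the vertex cannot afford to draw a fresh sample by scanning its edges. We therefore group the items by the time of their creation. A completed group only shrinks, so it passes through logarithmically many scales. For each scale we draw a separate sample when the items are created, and we read it only once.

The second difficulty is that every change in an estimate creates work for the next layer. If each layer amplified changes by a constant factor, the update time would be exponential in $L=\Theta(\log n)$. We prevent this with a speed limit: the published value moves toward the current estimate only as fast as changes in the input are observed. Each layer then amplifies changes by a factor of $1+O(1/L)$. The speed limit is also what makes the time bound hold in the worst case.

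\subsection{Other Previous Work}

Our counter builds on three known ideas. Splitting a dynamic set into logarithmically many deletion-only parts is a use of the logarithmic method of Bentley and Saxe \cite{BS80}. A variant of that method was applied to sampling-based estimation by Bhore et al.~\cite{BBCW26}, and the resampling rules of \cite{HP26} also group random choices by time. Keeping independent estimators in reserve, and exposing a new one only when a monotone quantity has changed by a fixed factor, is the sketch switching technique of Ben-Eliezer, Jayaram, Woodruff and Yogev \cite{BJWY22}. Correcting a frozen estimate by an estimate of the later change follows the difference estimators of Woodruff and Zhou \cite{WZ21}. We prove the versions that we need from scratch.

Gribelyuk et al.~\cite{GLWYZ26} give robust algorithms for streams with insertions and deletions. A streaming algorithm reads every update and is short of memory, whereas our counter has time to see only a small fraction of its updates. Finally, PageRank can be maintained deterministically by local push methods \cite{ZLG16}, but dynamic ForwardPush takes $n^{1-o(1)}$ amortized time on some incremental directed graphs \cite{JLMOS24}.

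\subsection{Open Questions}

Our analysis needs the unread samples to remain secret. We do not know whether polylogarithmic update time is possible deterministically, or against an adversary that sees the algorithm's memory. We have also not tried to optimize the powers of $\log n$ and $1/\eps$.

\section{Preliminaries}

We work with directed multigraphs on a fixed set of $n$ vertices, and call directed edges \emph{arcs}. An undirected edge is a pair of opposite arcs, and a self-loop is a single arc. As in \cite{JLMOS24}, every vertex $u$ has out-degree $d_u\ge1$ at all times, which can be arranged with self-loops. An \emph{update} inserts or deletes one arc, or the two arcs of an undirected edge. We are given a bound $N=n^{O(1)}$ on both the number of arcs and the number of updates. Preprocessing is step $0$, and the $t$-th update is step $t$.

The parameters $\alpha,\eps\in(0,1)$ are rationals with $O(\log n)$ bits. We use the RAM model with $O(\log n)$-bit words. ``With high probability'' means with probability at least $1-n^{-c}$, for any prescribed constant $c$. Inequalities between vectors are entrywise.

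Let $P_{uv}$ be the number of arcs from $u$ to $v$, divided by $d_u$. The \emph{truncated PageRank vectors} are $z^\ell=\sum_{r=0}^{\ell}((1-\eps)P^{\top})^r\one$. Equivalently,
\begin{equation}\label{eq:rec}
z^0=\one,\qquad z^{\ell}_v=1+(1-\eps)\sum_{\text{arcs }(u,v)}\frac{z^{\ell-1}_u}{d_u}.
\end{equation}
The PageRank vector is $\pi=(\eps/n)z^\infty$. Since $P^\top$ preserves the sum of a nonnegative vector,
\begin{equation}\label{eq:basic}
\one\le z^{\ell}\le z^{\ell+1},\qquad
\|z^\ell\|_1\le n(\ell+1),\qquad
\|z^\infty-z^\ell\|_1=\frac{n(1-\eps)^{\ell+1}}{\eps}.
\end{equation}

\subsection{Sampling and Tail Bounds}\label{sec:sampling}

We will need to select each element of a range of polynomial size independently, with some probability $\rho\ge n^{-O(1)}$. By drawing the geometric gaps between selected elements, this takes time $\tO(1+Z)$, where $Z$ is the number selected. Computing a gap with $O(\log n)$ bits of precision gives statistical error $n^{-c}$ for any desired constant $c$. Only polynomially many gaps are drawn, so we treat the sampling as exact.

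\begin{lemma}[Chernoff and Hoeffding bounds]\label{lem:chernoff}
Let $Z$ be a sum of independent Bernoulli variables, and let $\mu=\mathbb{E}Z$. For $\delta\in(0,1]$ and $K,\kappa>0$,
\begin{enumerate}
\item[(a)] $\Pr[\,|Z-\mu|>\delta\max\{\mu,K\}\,]\le2e^{-\delta^2K/3}$;
\item[(b)] $\Pr[\,Z\ge\max\{6\mu,\kappa\}\,]\le2^{-\kappa}$.
\end{enumerate}
Part (b) also holds if some of the independent summands are hypergeometric.
\end{lemma}

The last statement holds because (b) is proved through the moment generating function, and that of a hypergeometric variable is at most that of the corresponding binomial variable \cite[Theorem 4]{Hoe63}.

\subsection{Roadmap}

Section~\ref{sec:counter} develops the robust counter. Section~\ref{sec:general} composes counters to maintain $z^L$ in any directed graph. Sections~\ref{sec:undirected} and~\ref{sec:directed} derive the results for undirected graphs and for incremental and decremental directed graphs.

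\section{Tools for Robust Counting}\label{sec:counter}

This section does not involve graphs. We define a counting problem, give an algorithm for it, and then analyze the algorithm in three steps.

\subsection{The Counter}

A \emph{counter} is responsible for a set of \emph{live items}, which is initially empty. In each step $t=0,\dots,N$ it receives a possibly empty \emph{batch}, in which some live items die and some new items are born. It publishes an estimate $Y$ of the number $X$ of live items.

We consider polynomially many counters, divided into layers. Each step has one \emph{phase} per layer, in which all counters of that layer receive their batches. The batches are chosen by an \emph{environment}, as a function of its own random bits and of all outputs published in earlier phases. The \emph{churn} of a phase is its total number of births and deaths.

\paragraph{Parameters.}
Let $\delta\le1/100$ be the reciprocal of a power of two. Let $\kappa$ be a sufficiently large multiple of $\log n$, and let $K$ be the least power of two with $K\ge3\kappa/\delta^2$. Let $s_0$ and $S$ be powers of two with $K\le s_0\le S\le n^{O(1)}$. The \emph{scales} are $s_0,2s_0,4s_0,\dots,S$. The run is stopped before any phase that would give a counter more than $S$ live items. Put
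\[
h=\lfloor\log_2(N+1)\rfloor+1,\qquad Q=hs_0,\qquad p=K/s_0,\qquad \sigma=1+18\delta .
\]

\paragraph{Tags.}
At birth, each item receives each of the following \emph{tags} independently:
\begin{itemize}
\item a \emph{birth alarm} with probability $p$, which sounds immediately;
\item a \emph{death alarm} with probability $p$, which sounds when the item dies;
\item for each $j\in\{0,\dots,h-1\}$ and each scale $s$, a \emph{$(j,s)$-mark} with probability $K/s$.
\end{itemize}
A tag records the step in which its item was born. The counter is handed only the tags of the newborn and dying items, and never sees an item without tags. The tag probabilities of one item sum to at most $2p+2hp\le4hp$.

\paragraph{Blocks and samples.}
A \emph{block} is a set of steps of the form $[a2^j,(a+1)2^j)$, with integers $a\ge0$ and $0\le j<h$. The binary expansion of $t+1$ gives a partition $\D_t$ of $\{0,\dots,t\}$ into at most $h$ blocks of decreasing lengths. The steps $t$ for which a given block $I$ lies in $\D_t$ are consecutive. After the batch of the first such step, no further item is born in $I$.

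Let $X_I$ be the number of live items that were born in $I$. For a block $I$ of length $2^j$ and a scale $s$, the \emph{sample} $(I,s)$ consists of the $(j,s)$-marks of these items. We store each nonempty sample as a list, together with its size.

The operation $\Open(I,s)$ reads the size $Z$ of the sample and returns $Zs/K$. If $Z<\kappa$, it also erases the marks of the sample. This erasure does not affect the output, and is needed only for the time bound.

\begin{algorithm}[ht]
\DontPrintSemicolon
Add the marks of newborn items to their samples, and remove those of dying items\;
\ForEach{death alarm that sounds}{
  \lIf{its item was born in a started block $I\in\D_t$}{$a_I\gets a_I-1/p$}
}
$A\gets$ the number of birth and death alarms that sound in this step\;
\If{$A>0$}{
  \ForEach{$I\in\D_t$}{
    \lIf{$I$ is not started}{start $I$, with $s_I\gets S$ and $a_I\gets\Open(I,S)$}
    \While{$a_I<s_I/4$ and $s_I>s_0$}{
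      $s_I\gets s_I/2$, and then $a_I\gets\Open(I,s_I)$\;
    }
  }
  $E\gets\sum_{I\in\D_t}a_I$\;
  $Y\gets$ the point of $[\,Y-\sigma A/p,\;Y+\sigma A/p\,]$ closest to $E$\;
}
\caption{Step $t$ of a counter. Initially $Y=0$ and no block is started.}
\label{alg:counter}
\end{algorithm}

The counter is given in Algorithm~\ref{alg:counter}. It does nothing in a step in which it is handed no tags. Otherwise, it opens $O(\log^2n)$ samples at most, and erases fewer than $\kappa$ marks from each. Using balanced search trees to locate the samples, a step therefore takes $\tO(1)$ time per tag handed over. The values $s_I$ and $a_I$ need only be kept for the most recently started block of each length. All values of $a_I$ and $Y$ are multiples of $\delta$ with $O(\log n)$ bits.

\begin{lemma}[Robust Counting]\label{lem:counter}
For every environment, the following hold with high probability throughout the run.
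\begin{enumerate}
\item After each of its steps, every counter satisfies $|Y-X|\le20\delta(X+Q)$.
\item In a phase with churn $C$, the absolute changes of the outputs sum to at most $(1+20\delta)C+Q$.
\item In a phase with churn $C$, the counters are handed $O(hpC+\kappa)$ tags. After each phase, $O(hpX_{\mathrm{all}}+\kappa)$ tags are stored, where $X_{\mathrm{all}}$ is the total number of live items.
\end{enumerate}
\end{lemma}

The intuition is as follows. A sample has no influence on the run until it is opened, so it is accurate at that moment. Afterwards the environment may know something about it, but we never read it again, and we follow the decline of $X_I$ through the death alarms. Each death alarm in turn has no influence until its item dies. This makes $E$ accurate.

The value $E$ may nevertheless jump whenever a sample is opened, so we do not publish it. The quantity $A/p$ estimates the churn, and $Y$ is allowed to move slightly faster than that. This is fast enough to follow $X$, and slow enough to give part~2.

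\subsection{What the Environment Learns}

Order simultaneous births, and simultaneous deaths, by any rule that does not depend on the tags. The \emph{view} at a given moment consists of the following:
\begin{itemize}
\item the random bits of the environment;
\item for each item born so far, whether it has a birth alarm;
\item for each item that has died, whether it has a death alarm;
\item the size read by each opening so far.
\end{itemize}
By inspection of Algorithm~\ref{alg:counter}, the view determines all outputs, the next batches, and the next sample to be opened.

\begin{lemma}\label{lem:view}
Condition on the view at any moment. Alarms not recorded in the view, and marks belonging to unopened samples, have their original distribution. For an opened sample $(I,s)$, consider the items born in $I$ that were alive at the opening. The marked ones form a uniformly random subset of the size that was read. All these objects are mutually independent.
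\end{lemma}

\begin{proof}
For each counter and each $i$, draw in advance the independent bits that specify the tags of its $i$-th item. The view grows by queries to these bits. A query asks either for one alarm bit, or for the sum of the $(j,s)$-mark bits of the live items born in a block of length $2^j$. Each query is determined by the preceding view.

No bit takes part in two queries. Indeed, a mark bit belongs to only one sample, and each sample is opened at most once, since $s_I$ only decreases and a block never returns to $\D_t$ after leaving it. Fixing the view therefore amounts to fixing the sums of some disjoint sets of bits, each set consisting of identically distributed bits. Conditioning a product distribution on such an event gives the stated distribution.
\end{proof}

\begin{lemma}\label{lem:good}
With high probability, the following hold for every counter.
\begin{enumerate}
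\item[(G1)] Consider the sequence of all births, the sequence of all deaths, or the sequence of deaths of items born in one block. If $r$ consecutive members of such a sequence sound $Z$ alarms, then $|Z/p-r|\le\delta\max\{r,s_0\}$.
\item[(G2)] Suppose $\Open(I,s)$ reads the size $Z$, and let $\mu=KX_I/s$ at that moment. Then $|Z-\mu|\le\delta\max\{\mu,K\}$ and $Z<\max\{6\mu,\kappa\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sequence as in (G1). Whether the next alarm bit to be revealed belongs to this sequence is determined by the view. By Lemma~\ref{lem:view}, that bit is $1$ with conditional probability $p$. There are at most $S(N+1)$ items, so after padding with fresh bits we obtain a string of $S(N+1)$ independent Bernoulli$(p)$ bits. Apply Lemma~\ref{lem:chernoff}(a) to each interval of this string, and recall that $K/p=s_0$.

For (G2), Lemma~\ref{lem:view} shows that $Z$ is binomial with mean $\mu$, given the view just before the opening. Apply both parts of Lemma~\ref{lem:chernoff}.

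In total there are $n^{O(1)}$ events, each of which fails with probability $O(2^{-\kappa})$.
\end{proof}

\subsection{Switching Between Samples}

\begin{lemma}\label{lem:estimate}
Assume (G1) and (G2). Whenever a counter computes $E$, we have $|E-X|\le16\delta(X+Q)$.
\end{lemma}

\begin{proof}
Fix a block $I$. We prove two claims by induction over its openings. First, $X_I\le s$ when $(I,s)$ is opened. Second, until the next opening, and as long as $I\in\D_t$, we have
\begin{equation}\label{eq:block}
|a_I-X_I|\le2\delta s
\end{equation}
whenever the death alarms of the current step have been processed.

The first claim holds for $s=S$. Suppose it holds for $s$. Then $\mu\le K$ in (G2), so the value returned by $\Open(I,s)$ is within $\delta s$ of $X_I$. No item is born in $I$ afterwards. Hence the number $r$ of its items that have died since the opening is at most $s$. By (G1), the amount subtracted from $a_I$ since the opening is within $\delta\max\{r,s_0\}\le\delta s$ of $r$. This proves \eqref{eq:block}. The sample $(I,s/2)$ is opened only if $a_I<s/4$, and then $X_I<s/4+2\delta s\le s/2$. This completes the induction.

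When the while loop ends, either $s_I=s_0$ or $a_I\ge s_I/4$. In the second case, \eqref{eq:block} gives $X_I\ge s_I/8$. In both cases $|a_I-X_I|\le16\delta X_I+2\delta s_0$. Summing over the at most $h$ blocks of $\D_t$ gives $|E-X|\le16\delta X+2\delta Q$.
\end{proof}

\subsection{The Speed Limit}

\begin{lemma}\label{lem:speed}
Assume (G1) and (G2). After each of its steps, every counter satisfies $|Y-X|\le20\delta(X+Q)$.
\end{lemma}

\begin{proof}
Subscripts denote steps, and $X_{-1}=Y_{-1}=0$. Let $U_t=X_t+16\delta(X_t+Q)$. We show that $Y_t\le U_t+4\delta Q$.

Suppose that $Y_t>U_t$, and let $t'\ge-1$ be the last step before $t$ with $Y_{t'}\le U_{t'}$. We claim that $Y_\tau=Y_{\tau-1}-\sigma A_\tau/p$ for every $\tau\in(t',t]$. This is clear if $A_\tau=0$. Otherwise $Y_\tau>U_\tau\ge E_\tau$ by Lemma~\ref{lem:estimate}, so the output moved down by the full amount allowed.

Let $C$ be the number of births and deaths at this counter during $(t',t]$. Applying (G1) to the births and to the deaths separately gives
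\[
\sum_{\tau\in(t',t]}A_\tau/p\ \ge\ (1-\delta)C-2\delta s_0 .
\]
Also $U_{t'}\le U_t+(1+16\delta)C$. Since $\sigma(1-\delta)\ge1+16\delta$ and $\sigma\le2$,
\[
Y_t\ \le\ U_{t'}-\sigma(1-\delta)C+2\sigma\delta s_0\ \le\ U_t+4\delta Q .
\]

For the lower bound, let $W_t=X_t-16\delta(X_t+Q)$ and suppose that $Y_t<W_t$. Let $t'$ be the last earlier step with $Y_{t'}\ge W_{t'}$, and define $C$ as before. Now the output moves up by the full amount in every step of $(t',t]$, and $W_{t'}\ge W_t-C$. The same calculation gives $Y_t\ge W_t-4\delta Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
Part 1 follows from Lemmas~\ref{lem:good} and~\ref{lem:speed}.

For part 2, condition on the view at the start of a phase, which determines its batches. By Lemma~\ref{lem:view}, the number of alarms that sound in the phase is binomial with mean $pC$. By Lemma~\ref{lem:chernoff}(a), it is at most $(1+\delta)pC+\delta K$, except with probability $2e^{-\kappa}$. Each alarm permits a movement of $\sigma/p$. The total movement is therefore at most
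\[
\sigma(1+\delta)C+\sigma\delta s_0\le(1+20\delta)C+Q .
\]

For part 3, let $B$ be a set of items that is determined by the view, each of which is alive or about to be born. Condition on a view in which (G2) has held so far. An opened sample $(I,s)$ that was not erased had $Z\ge\kappa$, and so $Z<6\mu$ by (G2). Its marks therefore occupied a fraction less than $6K/s$ of the items born in $I$ that were alive at the opening. These items include all members of $B$ born in $I$.

By Lemma~\ref{lem:view}, the number of tags that are stored on $B$, or are about to be drawn for it, is thus a sum of independent Bernoulli and hypergeometric variables. Its mean is at most $6\cdot4hp|B|$. By Lemma~\ref{lem:chernoff}(b), it is $O(hp|B|+\kappa)$, except with probability $2^{-\kappa}$. Apply this to the newborn and dying items of each phase, and to the set of all live items after each phase. A union bound over the phases completes the proof.
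\end{proof}

\section{Truncated PageRank}\label{sec:general}

We now use one layer of counters for each application of the recurrence \eqref{eq:rec}. The running time is expressed through the following quantity.

\begin{definition}[load]
Fix $L$. The \emph{load} of an update is $\lambda=\sum_u z^L_u/d^+_u$. The sum ranges over the tails of the one or two updated arcs, $z^L$ refers to the graph before the update, and $d_u^+$ is the larger of the out-degrees of $u$ before and after the update.
\end{definition}

\begin{theorem}[Truncated PageRank]\label{thm:general}
Let $1\le L\le n^{O(1)}$. There is an algorithm that explicitly maintains a vector $y$ in a fully dynamic directed graph, such that the following hold with high probability against an adaptive adversary.
\begin{enumerate}
\item After every step, $(1-\alpha)z^L\le y\le(1+\alpha)z^L$.
\item Every update of load $\lambda$ takes time $\tO(L^4\alpha^{-2}(1+\lambda))$.
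\item The preprocessing time and the space are $\tO(m+nL^4\alpha^{-2})$, where $m$ is the current number of arcs.
\end{enumerate}
\end{theorem}

\paragraph{The Algorithm.}
Choose $\delta$ to be the reciprocal of a power of two with $\alpha/(200L)<\delta\le\alpha/(100L)$. Let $s_0$ be the least power of two that is at least $\max\{K,N/\delta\}$, and let $S$ be the least power of two that is at least $2QnL$. Then
\begin{equation}\label{eq:params}
N\le\delta Q\qquad\text{and}\qquad pQ=hK=\tO(L^2\alpha^{-2}).
\end{equation}

For each layer $\ell\in\{1,\dots,L\}$ and each vertex $v$, we keep a counter $(\ell,v)$ with output $Y^\ell_v$. Define
\[
y^0=\one,\qquad y^\ell_v=1+(1-\eps)\frac{Y^\ell_v}{Q},\qquad
q^\ell_u=\left\lfloor\frac{Q\,y^{\ell-1}_u}{d_u}\right\rfloor .
\]
The \emph{cells} of layer $\ell$ are the pairs $(e,k)$, where $e=(u,v)$ is an arc and $1\le k\le q^\ell_u$. Such a cell holds one live item of the counter $(\ell,v)$. When a cell disappears, its item dies. When a cell appears, a new item is born, even if the same cell existed at some earlier time.

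The layers are processed in increasing order, as shown in Algorithm~\ref{alg:pagerank}, and the output is $y=y^L$. Cells are never listed, and only their tags are stored. Preprocessing is the same procedure, with every arc treated as new.

\begin{algorithm}[ht]
\DontPrintSemicolon
Apply the update to the graph\;
\For{$\ell=1,\dots,L$}{
  \ForEach{$u$ that is the tail of an updated arc, or for which $y_u^{\ell-1}$ has changed}{
    $q\gets\lfloor Qy^{\ell-1}_u/d_u\rfloor$\;
    Collect the stored tags of the cells $(e,k)$ out of $u$ for which $k>q$ or $e$ was deleted\;
    Draw tags for the cells $(e,k)$ out of $u$ with $e$ a surviving arc and $q^\ell_u<k\le q$\;
    Draw tags for the cells $(e,k)$ out of $u$ with $e$ a new arc and $1\le k\le q$\;
    $q^\ell_u\gets q$\;
  }
  Run Algorithm~\ref{alg:counter} at each counter $(\ell,v)$ that owns one of these tags, and update $y^\ell_v$\;
}
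\caption{Processing one update.}
\label{alg:pagerank}
\end{algorithm}

The batches of layer $\ell$ are determined by the graph and the outputs of layer $\ell-1$, before and after the update. The graph is determined by the adversary's random bits and the earlier outputs of layer $L$. The adversary and Algorithm~\ref{alg:pagerank} therefore form an environment in the sense of Section~\ref{sec:counter}. For the rest of this section, we assume the conclusions of Lemma~\ref{lem:counter}.

\begin{proposition}[Accuracy]\label{prop:accuracy}
The run is never stopped. In every step, after layer $\ell$ has been processed,
\[
(1-21\delta)^\ell z^\ell\le y^\ell\le(1+21\delta)^\ell z^\ell .
\]
In particular, $(1-\alpha)z^\ell\le y^\ell\le(1+\alpha)z^\ell$.
\end{proposition}

\begin{proof}
The last statement follows from the displayed one, since $21\delta L\le0.21\alpha$. We prove the rest by induction over the phases. The displayed bound is trivial for $\ell=0$. Suppose it holds for layer $\ell-1$ in the current step. By \eqref{eq:basic}, layer $\ell$ has at most $Q\|y^{\ell-1}\|_1\le2QnL\le S$ cells, so the run is not stopped.

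Fix $v$ and let $w=\sum_{(u,v)}y^{\ell-1}_u/d_u$. The counter $(\ell,v)$ has $X=\sum_{(u,v)}q^\ell_u$ live items, so $Qw-N\le X\le Qw$. By Lemma~\ref{lem:counter}(1) and \eqref{eq:params}, we get $|Y^\ell_v/Q-w|\le21\delta(w+1)$. Multiplying by $1-\eps$ gives
\[
\bigl|y^\ell_v-(1+(1-\eps)w)\bigr|\le21\delta\,(1+(1-\eps)w).
\]
By \eqref{eq:rec} and the induction hypothesis, $1+(1-\eps)w$ lies between $(1-21\delta)^{\ell-1}z^\ell_v$ and $(1+21\delta)^{\ell-1}z^\ell_v$. The bound for layer $\ell$ follows.
\end{proof}

\begin{proposition}[Churn]\label{prop:churn}
In an update of load $\lambda$, every layer has churn at most $2L(4\lambda+2)Q$.
\end{proposition}

\begin{proof}
Let $C_\ell$ be the churn of layer $\ell$, that is, the size of the symmetric difference between its old and new sets of cells. Let $\Delta y^\ell$ be the change in $y^\ell$. By the triangle inequality, we may bound $C_\ell$ by first changing the graph and then changing $y^{\ell-1}$.

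Suppose that the out-degree of $u$ changes between $d$ and $d+1=d_u^+$, and let $x$ be the old value of $y^{\ell-1}_u$. The updated arc has at most $Qx/(d+1)$ cells. Each of the other $d$ arcs out of $u$ gains or loses at most $Qx/(d(d+1))+1$ cells. The total is at most $2Qx/d^+_u+N$. By Proposition~\ref{prop:accuracy} and \eqref{eq:basic}, $x\le2z^L_u$. There are at most two tails, so changing the graph affects at most $4Q\lambda+2N$ cells.

Changing $y^{\ell-1}$ then affects at most $Q|\Delta y^{\ell-1}_u|/d_u+1$ cells on each arc out of each vertex $u$. This is at most $Q\|\Delta y^{\ell-1}\|_1+N$ cells in total. Since $3N\le Q$,
\[
C_\ell\le Q\|\Delta y^{\ell-1}\|_1+(4\lambda+1)Q .
\]

We have $\Delta y^0=0$, and Lemma~\ref{lem:counter}(2) gives $Q\|\Delta y^\ell\|_1\le(1+20\delta)C_\ell+Q$ for $\ell\ge1$. With $C_0=0$, it follows that
\[
C_{\ell}\le(1+20\delta)C_{\ell-1}+(4\lambda+2)Q .
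\]
The claim follows because $(1+20\delta)^L\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part 1 is Proposition~\ref{prop:accuracy}. For the other parts we specify the data structures.

The arcs out of each vertex are kept in a balanced tree that supports selection by rank. For each layer $\ell$ and vertex $u$, the stored tags on cells $(e,k)$ out of $u$ are kept in a balanced tree ordered by $k$. The stored tags of one arc in one layer also form a list, which is kept in a dictionary when it is nonempty. Each tag has pointers to its positions in these structures and in its sample, so it can be erased in $O(\log n)$ time.

The tags of the dying cells out of $u$ form a suffix of its tree of tags, together with the list of a deleted arc. They can therefore be collected in $\tO(1)$ time each. The new cells out of $u$ form at most two rectangles, each the product of an indexed set of arcs and an interval of values of $k$. For each of the $O(\log^2n)$ kinds of tags, we sample these rectangles as in Section~\ref{sec:sampling}. Thus a phase takes $\tO(1)$ time per tag and per vertex processed, including the work of the counters.

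During an update, the number of vertices processed in layer $\ell$ is at most two more than the number of tags handed over in layer $\ell-1$. By Lemma~\ref{lem:counter}(3), Proposition~\ref{prop:churn} and \eqref{eq:params}, the number of tags handed over in one layer is
\[
O\bigl(hp\,L(1+\lambda)Q+\kappa\bigr)=\tO\bigl(L^3\alpha^{-2}(1+\lambda)\bigr).
\]
Summing over the $L$ layers proves part 2.

Finally, each layer has at most $2QnL$ cells at all times. This bounds both its churn in step $0$ and its number of live items. Lemma~\ref{lem:counter}(3) and \eqref{eq:params} then give $\tO(nL^4\alpha^{-2})$ tags in total. The graph and the remaining variables take space $\tO(m+nL)$, and can be set up in that much time. This proves part 3.
\end{proof}

\section{Undirected Graphs}\label{sec:undirected}

In an undirected graph, no single edge carries much PageRank, so every update has small load.

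\begin{theorem}[Undirected PageRank]\label{thm:undirected}
There is an algorithm that explicitly maintains a vector $\tpi$ in a fully dynamic undirected graph, such that the following hold with high probability against an adaptive adversary. After every step, $\tpi_v\in(1\pm\alpha)\pi_v$ for all $v$. Every update takes time $\tO(\alpha^{-2}\eps^{-5})$. The preprocessing time and the space are $\tO(m+n\alpha^{-2}\eps^{-4})$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} with accuracy $\alpha/2$ and
\[
L=\left\lceil\frac1\eps\ln\frac{2n}{\alpha\eps}\right\rceil=\tO(1/\eps),
\]
and output $\tpi=(\eps/n)y$. By \eqref{eq:basic}, $\|z^\infty-z^L\|_1\le\alpha/2$ and $z^\infty\ge\one$. Hence $(1-\alpha/2)z^\infty\le z^L\le z^\infty$, and so $(1-\alpha)\pi\le\tpi\le(1+\alpha)\pi$.

Let $d$ be the vector of degrees. In-degrees equal out-degrees, so $P^\top d=d$. Since $\one\le d$, we get $(P^\top)^r\one\le d$ for all $r$, and therefore $z^L\le d/\eps$. Every update thus has load at most $2/\eps$, and the bounds follow from Theorem~\ref{thm:general}.
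\end{proof}

\begin{remark}[Timing]
The running time of Algorithm~\ref{alg:pagerank} depends on unopened samples. If the adversary can measure it, we let each update idle until the time bound of Theorem~\ref{thm:undirected} is reached. All measurements are then equal until the bound is first violated, so the theorem continues to hold.
\end{remark}

\section{Incremental and Decremental Directed Graphs}\label{sec:directed}

In a directed graph, a single update can have load $\Omega(n)$. If all updates are insertions, or all are deletions, the total load is nevertheless small for small $L$. As in \cite{JLMOS24}, we exploit the fact that short walks suffice for an $L_1$-approximation. In this section each update changes one arc, and $m$ is the number of arcs that are ever present.

\begin{lemma}\label{lem:totalload}
In any sequence consisting only of insertions, or only of deletions, the loads sum to at most $n(L+1)(1+\ln m)^{L+1}$.
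\end{lemma}

\begin{proof}
Let $G^*$ be the graph of all arcs that are ever present. Number the arcs out of each vertex $1,2,\dots$ in order of insertion, or in reverse order of deletion, with the arcs that are never updated coming first. Write $\rho(e)$ for the number of $e$. Whenever $e=(u,v)$ is present, $d_u\ge\rho(e)$. When $e$ is updated, $d^+_u=\rho(e)$.

Give each walk in $G^*$ the weight $\prod_e1/\rho(e)$, where the product is over its steps. At any time, $z^L_u$ is at most the total weight of the walks of length at most $L$ that end at $u$. The load of the update of $e$ is therefore at most the total weight of the walks of length at most $L+1$ whose last arc is $e$.

Each arc is updated at most once, so the loads sum to at most the total weight of all walks of lengths $1,\dots,L+1$. The values $1/\rho(e)$ of the arcs out of any vertex sum to at most $1+\ln m$. Hence the walks of length $r$ have total weight at most $n(1+\ln m)^r$, and the lemma follows.
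\end{proof}

\begin{theorem}[Directed PageRank]\label{thm:directed}
Fix $\eps$ and let $\alpha\le1/2$. There is an algorithm that explicitly maintains a vector $\tpi$ in an incremental or decremental directed graph, such that the following hold with high probability against an adaptive adversary. After every step, $\|\tpi-\pi\|_1\le\alpha$. The total time is $\tO(m/\alpha^2)+n(1/\alpha)^{O(\log\log n)}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} with accuracy $\alpha/2$ and $L=\lceil\eps^{-1}\ln(2/\alpha)\rceil$, and output $\tpi=(\eps/n)y$. Since $(\eps/n)\|z^L\|_1\le1$, equation \eqref{eq:basic} gives
\[
\|\tpi-\pi\|_1\le\alpha/2+(1-\eps)^{L+1}\le\alpha .
\]
Lemma~\ref{lem:totalload} holds for every update sequence, however it was chosen. The total time is therefore
\[
\tO\Bigl(L^4\alpha^{-2}\bigl(m+n(L+1)(1+\ln m)^{L+1}\bigr)\Bigr).
\]
As $L=O(\log(1/\alpha))=O(\log n)$ and $m=n^{O(1)}$, this is the stated bound.
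\end{proof}

\end{document}
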